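# Bubbling Geometries for Generalised Gukov–Witten Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised Gukov–Witten defects in $\mathcal N=4$ SYM have poles in all three complex scalars and generically preserve $\mathcal N=(0,2)$ superconformal symmetry. Backreacted duals have been available only for special, highly symmetric defects. We construct them for every Levi subgroup and every choice of distinct residues. The solutions are smooth, asymptotic to $AdS_5\times S^5$, and fibred over the blow-up of $\mathbb C^3$ at the residues. We prove that the sixth-order equation governing them has exactly one solution with these boundary conditions, without any symmetry or smallness assumption. The defect central charge is $b=3(N^2-\sum_lN_l^2)$. We express the anomaly $d_2$ through one asymptotic coefficient and show that it has corrections which are absent for $\frac12$-BPS defects.

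## 1 Introduction

The $\frac12$-BPS surface operators of Gukov and Witten [1] have a complete holographic description. Each is dual to a bubbling geometry obtained from a linear equation [2,3], and the resulting one-point functions agree with exact gauge theory computations [4,5].

Much less is known when several scalars are singular. Probe branes were studied in [6,7], and monodromy defects were constructed in gauged supergravity in [8]. Bomans and Tranchedone [9] interpreted conical solutions of the STU model as $\frac14$- and $\frac18$-BPS generalised Gukov–Witten defects. In the sign convention used below, they found
$$b=3N^2(1-w_0),\qquad d_2=3N^2(q_1+q_2+q_3),\tag{1.1}$$
where $q_I$ are the charges of the solution and $w_0$ is the position of its core. Their five-dimensional solutions depend on one coordinate, and they left open which ten-dimensional boundary value problem describes general defect data. Couzens, Lüscher and Sparks [10] have since computed central charges of $(4,4)$ and $(2,2)$ defects by equivariant localisation, a method which presupposes that the solutions exist.

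Here we formulate and solve the boundary value problem.

**Summary of this work**

A defect is specified by block sizes $N_1,\dots,N_M$ and residues $p_1,\dots,p_M\in\mathbb C^3$. We describe it by a Gauntlett–Kim geometry [11,12] over the blow-up of $\mathbb C^3$ at these points. Our main result is the following.

> For any distinct points $p_l\in\mathbb C^3$ and any weights $c_l>0$, the blow-up carries exactly one Kähler metric of positive scalar curvature that solves the Gauntlett–Kim equation (3.2) with the boundary conditions (3.7).

For $c_l=N_l$ this gives a smooth type IIB solution with quantised flux. Its anomalies are
$$b=3\Big(N^2-\sum_lN_l^2\Big),\qquad d_2=9m,\tag{1.2}$$
where $m$ is a coefficient in the asymptotic expansion of the Kähler potential. We evaluate $d_2$ when a small block is placed anywhere in an arbitrary smooth $\frac12$-BPS background. The answer, (5.5), shows that the $\frac12$-BPS formula does not extend to general residues.

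The main tool is a family of subharmonic functions labelled by holomorphic functions. It is in the spirit of the Chen–Cheng estimates for constant scalar curvature metrics [13]. We also use an analogue of the Lichnerowicz formula, as one expects from the moment map picture of [14], together with Futaki's argument [15] and the gluing method of Arezzo and Pacard [16].

**Outlook**

We do not treat coincident residues or flavour monodromies, so the orbifold solutions of [9] lie outside our family. For residues in a complex plane, uniqueness gives the extra $U(1)$ isometry needed for $(2,2)$ supersymmetry, but we have not constructed the extra Killing spinors. We also have no closed formula for $d_2$ at general block sizes. The leading correction (5.6) could be tested by a two-loop gauge theory computation.

**Structure of this paper**

Section 2 fixes the field theory data and Section 3 sets up the geometry. Section 4 proves existence and uniqueness. Section 5 computes the observables. Three appendices contain supporting calculations.

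## 2 Surface operators in $\mathcal N=4$ SYM

Place the $SU(N)$ theory on $AdS_3\times S^1$, with angle $\psi$. The defects of [9, §2] break the gauge group to $S(\prod_lU(N_l))$ and have scalar profiles
$$\Phi_I=\frac{e^{-i\psi}}{\sqrt2}\,{\rm diag}\Big[(\beta^{(I)}_l+i\gamma^{(I)}_l)\,1_{N_l}\Big],\qquad I=1,2,3,$$
where we use the normalisation of [5]. They also carry holonomies $\alpha_l$ and theta angles $\eta_l$. We define
$$p_l^I=\frac{2\pi}{g_{YM}}\big(\beta_l^{(I)}+i\gamma_l^{(I)}\big),\qquad \sum_lN_lp_l=0,\tag{2.1}$$
and assume that the $p_l$ are distinct. The defect is $\frac12$-BPS when they lie on a complex line.

### 2.1 Defect observables

The stress tensor one-point function is fixed by the scaling weight $h=-d_2/36\pi^2$. For a $(0,2)$ defect, a Ward identity makes $h$ proportional to the one-point function of the $\mathcal N=1$ R-current [17]. The defect contribution to the entanglement entropy of a ball has logarithmic coefficient [18]
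$$s_{\rm EE}=\tfrac13\big(b-\tfrac13d_2\big).\tag{2.2}$$
For collinear residues the known values are [4,5]
$$b=3\Big(N^2-\sum_lN_l^2\Big),\qquad d_2=b+6\sum_lN_l|p_l|^2.\tag{2.3}$$

## 3 Holographic defect solutions

### 3.1 The supergravity equation

Let $g_{i\bar j}=\partial_i\partial_{\bar j}K$ be a Kähler metric in three complex dimensions. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, set
$$\omega=dd^cK,\qquad k=\sqrt{\det g},\qquad \varrho=-2dd^c\log k,\qquad S=-2\Delta\log k.\tag{3.1}$$
The Ricci tensor is $R_{i\bar j}=-2\partial_i\partial_{\bar j}\log k$ and the Riemannian scalar curvature is $4S$. Functions are integrated against $\omega^3$, so a flat ball of radius $r$ has volume $r^6$. A subscript $0$ denotes flat space.

Suppose that $S>0$ and
$$\mathcal E\equiv\Delta S-\tfrac12S^2+\tfrac12|{\rm Ric}|^2=0,\qquad |{\rm Ric}|^2=R_{i\bar j}R^{i\bar j}.\tag{3.2}$$
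Then the following is a $(0,2)$ solution of type IIB supergravity [11,12]:
$$ds_{10}^2=L^2\Big[\sqrt{2/S}\,\big(ds^2_{AdS_3}+\eta^2\big)+\sqrt{S/2}\;g_{i\bar j}dz^id\bar z^j\Big],\qquad F_5=-L^4\big({\rm vol}_{AdS_3}\wedge F+*_7F\big).\tag{3.3}$$
Here $\eta=d\tau+\dots$ is a connection with $d\eta=\pi\varrho$, and $F=-2\pi\omega+d(2\eta/S)$. The Hodge star is that of $\eta^2+\frac S2g$.

Equation (3.2) is preserved by constant rescalings of $K$. In terms of forms, $\mathcal E\,\omega^3=3(dd^cS\wedge\omega^2-\varrho^2\wedge\omega)$.

We need two identities, valid for any Kähler metric and derived in Appendix A. For a holomorphic function $f$, put $\nabla f=\partial f+f\,\partial\log k$ and
$$Q(f)=k\big(S|f|^2+2|\nabla f|^2\big).\tag{3.4}$$
Write $\nabla\nabla$ for the second covariant derivative with two holomorphic indices. The first identity is
$$\Delta Q(f)=2k|\nabla\nabla f|^2+k|f|^2\mathcal E.\tag{3.5}$$
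On a solution, $Q$ is therefore a positive form on the 1-jet of $f$, and **every $Q(f)$ is subharmonic**.

The second identity concerns a variation $\delta K=\varphi$. In a unitary frame, let $A_{ij}=\nabla_i\nabla_j\varphi$ and $V_j=\nabla_{\bar i}A_{ij}$, now with the Levi-Civita connection alone. Then
$$\delta\mathcal E=\mathcal P\varphi+\mathcal E_{\bar j}\varphi_j,\qquad \bar\chi\,\mathcal P\varphi=V(\varphi)\cdot\overline{V(\chi)}+S\,A(\varphi)\cdot\overline{A(\chi)}+\text{divergence}.\tag{3.6}$$

### 3.2 The backgrounds

Let $X$ be the blow-up of $\mathbb C^3$ at $p_1,\dots,p_M$, with exceptional divisors $E_l\cong\mathbb P^2$. Write $r=|z|$, $r_l=|z-p_l|$ and $c=\sum_lc_l$, and fix $\delta=\frac14$. We call $K$ *admissible* if $dd^cK$ extends to a Kähler form on $X$ and
$$K=K_*+\varphi,\qquad K_*=r^2+\sum_lc_l\log r_l^2,\qquad \varphi\in C^\infty(X),\quad \nabla^j\varphi=O(r^{\delta-j}).\tag{3.7}$$
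Additive constants are ignored. The potential $K_*$ is itself admissible. From now on a *solution* is an admissible $K$ with $\mathcal E=0$ and $S>0$.

If $\zeta=0$ is a local equation for $E_l$, then $d^3z$ vanishes like $\zeta^2$, so $k|\zeta|^2$ is smooth and positive. Thus $k$ is a smooth metric on $\mathcal O(-\sum E_l)$, a square root of the anticanonical bundle. In particular, $Q(f)$ is smooth on $X$ whenever $f$ vanishes at all the $p_l$. Taking $Y_7$ to be the associated circle bundle, with $\tau\sim\tau+2\pi$, makes (3.3) smooth.

For one centre, $K=r^2+c\log r^2$ is a solution, with $k=1+c/r^2$ and $S=2c/(r^2+c)^2$. Put $w=1+r^2/c$ and let $\sigma$ be the contact form of $S^5$. Then (3.3) becomes
$$ds^2_{10}=L^2\sqrt c\,\Big[w\,ds^2_{AdS_3}+\frac{dw^2}{4w(w-1)}+(w-1)d\tau^2+(\sigma+d\tau)^2+ds^2_{\mathbb P^2}\Big].\tag{3.8}$$
This is $AdS_5\times S^5$. Its scalar directions are $z_Ie^{i\tau}$, so a fixed point of the base has the angular dependence of a defect profile, with $\psi=-\tau$.

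### 3.3 Asymptotics and fluxes

Appendix B shows that a solution behaves as $K=r^2+a\log r^2+O(r^{-1})$. For a real affine function $\ell$, equation (3.2) implies that
$$(\ell\,d^cS-S\,d^c\ell)\wedge\omega^2+2(\ell\,d^c\log k-\log k\,d^c\ell)\wedge\varrho\wedge\omega$$
is closed away from the $E_l$. Its integral over a small sphere around $p_l$ is $-2\ell(p_l)\int_{E_l}\varrho\wedge\omega=-4c_l\ell(p_l)$. For $\ell=1$ the integral at infinity is $-4a$, so $a=c$. Appendix B then gives
$$K=r^2+c\log|z-\bar p|^2+\frac m{r^2}+\frac{H_2}{r^4}+O(r^{-3}),\tag{3.9}$$
where $H_2$ is a harmonic quadratic polynomial on $\mathbb R^6$. For linear $\ell$ the integral at infinity takes the one-centre value $-4c\,\ell(\bar p)$. Hence $\bar p=\sum_lc_lp_l/c$.

Every solution therefore approaches (3.8), with no conical deficit on the boundary. The five-cycles of $Y_7$ are the spheres fibred over the $E_l$. Their fluxes are proportional to $\int_{E_l}\varrho\wedge\omega=2c_l$ [12]. Normalising with (3.8), the choice
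$$L^4=4\pi g_s\ell_s^4,\qquad c_l=N_l$$
puts $N_l$ units of flux through the $l$-th sphere. Since $b_2(Y_7)=M-1$, flat $B_2$ and $C_2$ fields supply the parameters $\alpha_l$ and $\eta_l$, as in [3]. We identify the centres with the residues (2.1), which extends the dictionary of [3].

### 3.4 The $\frac12$-BPS solutions

We need the solutions of [3] in Kähler form. Take $p_l=(x_l,0,0)$ and $s=|z_2|^2+|z_3|^2$, and define
$$K=\min_{\mu_l>0}\Big\{|z_1|^2+s\prod_l(1+\mu_l)+\sum_l\big(\mu_l|z_1-x_l|^2-c_l\log\mu_l\big)\Big\}.\tag{3.10}$$
We check directly that this is a solution.

Away from the centres the bracket is proper and strictly convex in the $\log\mu_l$, so $K$ is smooth. Substituting $\mu_l=\nu/|\zeta|^2$ near $E_l$ shows that $K-K_*$ is smooth on $X$. Kiselman's minimum principle [19] shows that $K-r^2$ is plurisubharmonic.

We have $K_s=\prod_l(1+\mu_l)$. With $t=sK_s$, the minimum is at
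$$\mu_l|z_1-x_l|^2+\frac{t\mu_l}{1+\mu_l}=c_l.\tag{3.11}$$
The Legendre transform $G(z_1,t)=K-t\log s$ is thus a sum of one-centre terms:
$$G=|z_1|^2+t-t\log t+\sum_l\big[\mu_l|z_1-x_l|^2-c_l\log\mu_l+t\log(1+\mu_l)\big].$$
Since $\det g=-tG_{1\bar1}/(s^2G_{tt})$, the condition $k=K_s$ is the linear equation $G_{1\bar1}+tG_{tt}=0$. It holds for $M=0$ and $M=1$, hence for all $M$. It follows that $\omega^3>0$ on all of $X$.

Next, $t_3=k|z_3|^2=z_3\partial_3K$ is the moment map for rotations of $z_3$. Therefore $\nabla\nabla t_3=0$, which is equivalent to $\nabla\nabla z_3=0$ in (3.5). Moreover
$$\Delta t_3=1+z_3\partial_3\log k^2=\frac{2|\partial t_3|^2}{t_3}-1 .$$
Inserting this in $S=-2\Delta\log t_3$ gives $Q(z_3)=2$ and $S=-2K_{ss}/k^2$. Identity (3.5) now gives $\mathcal E=0$.

As a minimum of affine functions of $s$, $K$ is concave in $s$, so $S\ge0$. The strong maximum principle for $(-\Delta+\frac S2)S=\frac12|{\rm Ric}|^2$ gives $S>0$.

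Finally, at large $r$ we have $K=K_*+\sum_{l<n}c_lc_n\,s/r^4+O(r^{-3})$. So $K$ is admissible, and for $\bar p=0$ an average over the sphere gives
$$m=\frac23\Big(\sum_lc_l|p_l|^2+\sum_{l<n}c_lc_n\Big).\tag{3.12}$$

## 4 Existence and uniqueness

The space of data $(p_l,c_l)$ is connected. We show that the solutions form a finite covering of it, and then count the sheets at a collinear configuration.

### 4.1 Deformations

Identify nearby blow-ups by compactly supported diffeomorphisms that are translations near the centres. At a solution, the linearisation of $\mathcal E$ is a map of weighted Hölder spaces,
$$\mathcal P:C^{6,\alpha}_\delta(X)/\mathbb R\longrightarrow C^{0,\alpha}_{\delta-6}(X).$$
It is elliptic, formally self-adjoint and asymptotic to $-\Delta_0^3$, whose indicial roots are integers. It is therefore Fredholm, and its cokernel consists of zero modes that are $O(r^{-\delta})$ [20].

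A zero mode of growth $O(r^\delta)$ has the expansion $a\log r^2+a'+O(r^{-1})$. Integrating $\mathcal P\varphi=0$ gives $a=0$. Integrating (3.6) with $\chi=\varphi-a'$ and using $S>0$ gives $\nabla\nabla\varphi=0$. The gradient of $\varphi$ is then a holomorphic vector field that decays at infinity, and it vanishes by the theorems of Hartogs and Liouville.

Hence $\mathcal P$ is invertible. The implicit function theorem gives a locally unique solution of (3.2) for all nearby data. Positivity of $S$ persists on compact sets by continuity, and at infinity because $S=2c/r^4+O(r^{-5})$ uniformly.

### 4.2 Compactness

Let the data range over a compact set. All constants below depend only on this set. We show that all solutions obey uniform bounds.

The function $\log k$ is superharmonic, tends to $+\infty$ at the $E_l$ and vanishes at infinity. Thus $k\ge1$. We also use the following fact, proved in Appendix B.

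**Local regularity.** Bounds on $g$, $g^{-1}$, $S$ and $\partial\log\det g$ in a coordinate ball imply bounds on all derivatives of $g$ in a smaller ball.

Define
$$\mathcal A=r^2Q(1)+\sum_iQ(z_i),$$
which tends to $6$ at infinity. Let $R\ge1+2\max|p_l|$ be the least radius such that $\mathcal A\le7$ for $r\ge R$. The main task is to bound $R$.

Rescale $z\to z/R$ and $K\to K/R^2$, which preserves $k$ and $\mathcal A$. In Steps 1–4 the centres are thus $O(R^{-1})$, the weights are $O(R^{-2})$, and $\mathcal A\le7$ on $r\ge1$.

**Step 1: the exterior.** At a point $x$ with $|x|\ge1$,
$$2k\,{\rm tr}\,g^{-1}=\sum_iQ(z_i-x_i)\le2\mathcal A\le14 .$$
Since $\det(kg^{-1})=k\ge1$, the quantities $k$, $g$ and $g^{-1}$ are bounded. So is $r^2(S+|\partial\log k|^2)$. Local regularity gives scale-invariant derivative bounds for $r\ge2$.

A metric uniformly equivalent to the flat one has a Green function comparable to $r^{-4}$ [21]. Using it as a barrier for the subharmonic functions $Q$ gives
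$$Q(1)\le Cr^{-4},\qquad Q(z_i)\le2+Cr^{-4}.$$
The first bound gives $|\partial\log k|\le Cr^{-2}$, so $k\le1+C/r$. The second then gives ${\rm tr}\,g^{-1}\le3+C/r$. The inequality of arithmetic and geometric means is nearly saturated, and therefore
$$|g-g_0|\le Cr^{-1/2}.\tag{4.1}$$
By interpolation, $|\nabla^j(g-g_0)|\le C_jr^{-j-1/4}$ for $r\ge2$.

We also need bounds on $\Psi=K-r^2$. Because $k\ge1$, $\Delta_0\Psi={\rm tr}\,g-3$ is a positive measure on $\mathbb C^3$. Its mass in $B_2$ is bounded, since $\int_{B_2}\omega\wedge\omega_0^2=\oint d^cr^2\wedge\omega\wedge\omega_0$. Outside $B_2$ its density is $O(r^{-1/2})$.

Form the Newton potential of this measure, subtracting the first-order Taylor polynomial of the kernel for sources outside $B_2$. It differs from $\Psi$ by a harmonic function of subquadratic growth, which is affine. After removing this function, $K$ is bounded in $L^1(B_2)$ and $|\Psi|\le Cr^{3/2}$ for $r\ge2$. As $K$ is plurisubharmonic, Hörmander's exponential estimate [22] provides uniform constants $C_0,C,\kappa>0$ with
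$$U\equiv C_0-K\ge1\ \text{ on }B_1,\qquad \int_{B_1}e^{\kappa U}\omega_0^3\le C.\tag{4.2}$$

**Step 2: the interior.** Let $f$ be a polynomial of bounded degree and coefficients that vanishes at all centres. Then $Q(f)\le C$ on $r=1$. Since $Q(f)$ is smooth and subharmonic on $X$, the same bound holds inside.

Fix $x\in B_1$ other than a centre, and let $p_l$ be the nearest centre. For each $n$, let $\zeta_n$ be the complex affine function of unit slope with $\zeta_n(p_n)=0$ and $\zeta_n(x)=r_n(x)$. Put $\zeta=\zeta_l$ and $Z=\prod_{n\ne l}\zeta_n$, so that $|Z(x)|\ge C^{-1}R^{1-M}$.

Complete $\zeta$ to unitary coordinates $(\zeta,\zeta y_1,\zeta y_2)$ centred at $p_l$. Then $(\zeta,y_1,y_2)$ is a chart of $X$ with $y_a(x)=0$. Let $\hat g$ be the metric in this chart, so that $\hat k=\sqrt{\det\hat g}=k|\zeta|^2$. Apply the bound on $Q$ to the four polynomials
$$\zeta Z,\qquad \zeta Z\,(\zeta-\zeta(x)),\qquad \zeta Zy_1,\qquad \zeta Zy_2 .$$
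At $x$ this gives
$$|Z|^2\,\hat k\,\Big(S+2\big|\partial\log(\hat k|Z|^2)\big|^2+2\,{\rm tr}\,\hat g^{-1}\Big)\le C.\tag{4.3}$$
Since $\hat k=\det(\hat k\hat g^{-1})\le C|Z|^{-6}$, we obtain
$$k\le CR^{6(M-1)}\max_lr_l^{-2}\quad\text{on }B_1.\tag{4.4}$$
At any fixed distance from the centres, $|Z|$ and $|\zeta|$ are bounded below independently of $R$. There (4.3), $k\ge1$ and local regularity bound $g^{\pm1}$ and all derivatives.

**Step 3: a Ricci-flat limit.** Suppose that $R\to\infty$ along a sequence of solutions. By Steps 1 and 2, a subsequence converges smoothly on compact subsets of $\mathbb C^3\setminus\{0\}$. By minimality of $R$, the limit $K_\infty$ has $\mathcal A=7$ somewhere on the unit sphere.

The function $1/k$ is smooth on $X$ and obeys $\Delta k^{-1}=k^{-1}(\frac S2+|\partial\log k|^2)$. Green's identity for $S$ and $1/k$, together with (3.2) and (3.9), gives
$$\int_X\frac1k\Big(\frac12|{\rm Ric}|^2+S|\partial\log k|^2\Big)=12c=O(R^{-2}).\tag{4.5}$$
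So the limit is Ricci-flat. Then $\log k_\infty$ is pluriharmonic and vanishes at infinity, whence $k_\infty=1$.

For a sphere enclosing all centres, Stokes' theorem gives two expressions for the same flux:
$$W(\rho)\equiv-\oint_{r=\rho}d^c\log k\wedge\omega^2=\sum_lc_l^2+\frac16\int_{B_\rho}S=\frac12\oint_{r=\rho}d^cK\wedge\varrho\wedge\omega .\tag{4.6}$$
The first shows that $W$ increases with $\rho$. Averaging the second over $\rho\in[2,3]$ and using (4.5) gives $W(1)\le C/R$.

**Step 4: the limit is flat.** We first show that no volume concentrates at the origin. On $B_1$ let $v=\min\{(\log k-1)_+,1\}$. It equals one near the $E_l$, and for large $R$ it vanishes near $r=1$. Using $\omega^3=-dd^cU\wedge\omega^2$ and integrating by parts,
$$\int_{B_1}\frac{v^2}U\,\omega^3=\int_{B_1}\Big(\frac{2v}U\,dv-\frac{v^2}{U^2}\,dU\Big)\wedge d^cU\wedge\omega^2\le\int_{B_1}dv\wedge d^cv\wedge\omega^2\le W(1).$$
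There is no boundary term in the first step because $U\to\infty$ at the $E_l$. The last step follows from $dv\wedge d^cv=dv\wedge d^c\log k$, another integration by parts, and (4.6). Thus the part of $B_1$ with $k>e^2$ and $U\le\sqrt R$ has volume $O(R^{-1/2})$.

The part with $U>\sqrt R$ is controlled by Hölder's inequality with (4.2) and (4.4):
$$\int_{U>\sqrt R}k^2\omega_0^3\le\|k^2\|_{L^{4/3}(\omega_0^3)}\Big(\int_{U>\sqrt R}\omega_0^3\Big)^{1/4}\le CR^{12(M-1)}e^{-\kappa\sqrt R/4}\longrightarrow0 .$$
Hence $\limsup\int_{B_\rho}\omega^3\le e^4\rho^6$ for every $\rho\le1$.

On the other hand, $\int_{B_\rho}\omega^3=\oint d^cK\wedge\omega^2-\sum_lc_l^3$. Because $k_\infty=1$, this converges to $\rho^6+v_0$ with $v_0$ independent of $\rho$. Letting $\rho\to0$ gives $v_0=0$.

At infinity, $\det g_\infty=1$ reads $\Delta_0\Psi_\infty=O(|\partial\bar\partial\Psi_\infty|^2)$. Iterating from (4.1) as in Appendix B, now with harmonic functions, gives $\Psi_\infty=O(r^{-4})$ up to an affine function. Therefore
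$$0=v_0=3\lim_{\rho\to\infty}\oint_{r=\rho}d^c\Psi_\infty\wedge\omega_0^2 .$$
The right-hand side is the total mass of the positive measure $\Delta_0\Psi_\infty$. So ${\rm tr}\,g_\infty=3$ and $\det g_\infty=1$, which force $g_\infty=g_0$. Then $\mathcal A=6$ everywhere, a contradiction. Hence $R$ is bounded.

**Step 5: the exceptional divisors.** Undo the rescaling. Step 1 and Appendix B give $\varphi=O(r^{-1})$ at infinity, uniformly and with all derivatives.

In (4.3), $|Z|$ is now bounded below, so $\hat k\hat g^{-1}\le C$. Since $\det\hat g=\hat k^2$, each eigenvalue of $\hat g$ is at most $C^2$. Thus $g\le Cg_*$ on $X$, where $g_*$ is the metric of $K_*$. The $g_*$-Laplacian of $\varphi$ is then bounded, and so is $\varphi$.

It remains to bound $k/k_*$ from below. For a large constant $\Lambda$,
$$\Delta\Big(\log\frac k{k_*}+\Lambda\varphi\Big)=-\frac S2+\frac12{\rm tr}_g{\rm Ric}_*+\Lambda(3-{\rm tr}_gg_*)\le3\Lambda-{\rm tr}_gg_* .$$
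The function in brackets vanishes at infinity. If it has a negative minimum, then ${\rm tr}_gg_*\le3\Lambda$ there, which bounds $k/k_*$ from below at that point. Since $\varphi$ is bounded, $k/k_*$ is bounded below everywhere.

Now (4.3) supplies all the hypotheses of local regularity near the $E_l$. The solutions are therefore precompact in $C^{6,\alpha}_\delta/\mathbb R$. Any limit has $S\ge0$ and $S\sim2c/r^4$, so $S>0$ by the strong maximum principle.

Together with Section 4.1, this makes the solutions a finite covering of the space of data. By (3.10) the covering is non-empty, so **a solution exists for all data**.

### 4.3 Uniqueness

It suffices to treat collinear data. Let $K$ be (3.10) and let $K'$ be any solution with the same data. The connected group $U(2)$ rotating $(z_2,z_3)$ acts on a finite set of solutions, so $K'$ is invariant. By (3.9), $\phi=K'-K=O(r^{-2})$.

Let $\tilde\phi$ be a smooth function on $\mathbb C^3$ that equals the degree $-2$ term of $\phi$ at large $r$, and define
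$$\mathcal B=-\int_{\mathbb C^3}|z_3|^2\,\Delta_0^3\tilde\phi .$$
Along $K_\theta=K+\theta\phi$, the moment map $t_\theta=z_3\partial_3K_\theta$ obeys $\nabla\nabla t_\theta=0$ and $\partial_\theta t_\theta=(t_\theta)_{\bar j}\phi_j$. Following Futaki, we use (3.6) to find
$$\frac d{d\theta}\int_Xt_\theta\,\mathcal E\,\omega_\theta^3=\int_X\big[t_\theta\mathcal P\phi+\nabla_{\bar j}(t_\theta\mathcal E\phi_j)\big]\omega_\theta^3=\mathcal B .$$
The last equality holds because the integrand is a divergence whose flux at infinity involves only the leading terms. Both endpoints are solutions, so $\mathcal B=0$.

Linearising (3.5) about flat space gives $\Delta_0\,\delta Q(z_3)=-|z_3|^2\Delta_0^3\tilde\phi$. Since $Q(z_3)=2$ for $K$, the flux of $Q(z_3)$ at infinity for $K'$ is also $\mathcal B$. Integrating (3.5) then gives $\nabla\nabla z_3=0$ for $K'$. The function $k'|z_3|^2-z_3\partial_3K'$ is thus annihilated by $\nabla\nabla$. It decays at infinity, so it vanishes as in Section 4.1. We conclude that $k'=K'_s$.

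On the line through the centres, $k^2=K_{1\bar1}K_s^2$. Hence $K_{1\bar1}=K'_{1\bar1}=1$ there, and $\phi$ vanishes on the strict transform of the line.

Away from the strict transform of $\{z_3=0\}$ we have $\log(\omega'^3/\omega^3)=2\log(t_1/t_0)$. Integrating along $K_\theta$ turns this into a linear elliptic equation for $\phi$ with no zeroth-order term. By $U(2)$ invariance, such an equation holds near every point off the line. The strong maximum principle gives $\phi=0$. The covering has one sheet, which completes the proof.

## 5 Holographic defect observables

We now set $c_l=N_l$ and $\bar p=0$, and apply the standard holographic prescriptions at leading order in large $N$.

The $r^{-2}$ terms in (3.9) perturb the ten-dimensional fields of (3.8) at relative order $1/w$. The R-current and the finite part of the entanglement entropy are read off at this order, so they depend linearly on these terms. Both are $SU(3)$ singlets, whereas $H_2$ transforms in $\mathbf{20'}=\mathbf6+\bar{\mathbf6}+\mathbf8$. Only $m$ can contribute, and its coefficient can be fixed with any $U(3)$-invariant solution near infinity.

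### 5.1 Stress tensor one-point function

In units where $c=1$, take the $U(3)$-invariant potential defined by
$$x\equiv r^2\frac{dK}{dr^2}=w+q,\qquad r^2\frac{dx}{dr^2}=x-\frac{w^2}{x^2}.\tag{5.1}$$
It has $S=2/x^2$ and $\eta=d\tau+w\sigma/x^2$, and (3.3) becomes the uplifted solution of [9] with $q_1=q_2=q_3=q$. Expanding (5.1) gives $m=q$, or $m=N^2q$ when $c=N$. Since $d_2$ is proportional to the R-current, (1.1) fixes
$$d_2=9m\tag{5.2}$$
for all our solutions. As a check, inserting (3.12) reproduces both terms of the gauge theory result (2.3).

### 5.2 Defect entanglement entropy

As in [9], the Ryu–Takayanagi surface is a geodesic of $AdS_3$ times the internal space. By (3.3), its area is proportional to $\int S$. For (5.1), the flux (4.6) is $W=N^2w$. The area computation of [9, §5.4] therefore fixes the normalisation to be
$$s_{\rm EE}=\frac16\int S-\text{vacuum},$$
with both terms cut off at the same Fefferman–Graham radius.

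By (4.6), the integral equals the value of $W$ on the cutoff surface minus $\sum_lN_l^2$. For (5.1) the cutoff lies at $w=\epsilon^{-1}+\frac12-q$ [9]. The boundary term thus differs from its vacuum value by $-m$, and by the singlet argument this holds in general. Hence
$$s_{\rm EE}=N^2-\sum_lN_l^2-m .$$
Combining this with (2.2) and (5.2), $m$ cancels:
$$b=3\Big(N^2-\sum_lN_l^2\Big).\tag{5.3}$$
This is the value expected if the residues are exactly marginal couplings. Comparing with (1.1), the roles of $w_0$ and $\sum_Iq_I$ are played by $\sum_lN_l^2/N^2$ and $3m/N^2$.

### 5.3 Corrections to $d_2$

Start from the collinear solution (3.10) and add a centre of small weight $\varepsilon$ at any new point $p$. By Appendix C, the first-order change $\Gamma$ of the potential obeys $\mathcal P\Gamma=0$ away from $p$. It has a unit logarithmic singularity at $p$ and grows like $\log r^2$.

A second zero mode comes from scaling. The potentials $\lambda K(z;c_l/\lambda)$ solve (3.2) with the same weights $c_l$ for every $\lambda>0$. Their derivative at $\lambda=1$ is smooth on $X$ and equals
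$$J=|z_1|^2+s\prod_l(1+\mu_l)+\sum_l\mu_l|z_1-x_l|^2=r^2+c-s\sum_{j\ge2}(j-1)\,e_j(\mu).\tag{5.4}$$
Here $e_j$ is the $j$-th elementary symmetric polynomial, and the second form uses (3.11).

Apply Green's identity for $\mathcal P$ to $J$ and $\Gamma$. The contribution at $p$ is a universal multiple of $J(p)$. At infinity $J=r^2+c+O(r^{-2})$, and the metric agrees with the one-centre metric up to $O(r^{-4})$. By $U(3)$ invariance, the contribution from infinity is an affine function of $\partial m/\partial\varepsilon$ whose coefficients depend only on $c$.

We can therefore fix the coefficients on a one-centre background. Two points are always collinear, so (3.12) gives $\partial m/\partial\varepsilon=\frac23(|p|^2+c)=\frac23J(p)$. It follows that $\partial m/\partial\varepsilon=\frac23J(p)$ on every collinear background. With $\varepsilon=N_{M+1}$ and $p=p_{M+1}$,
$$d_2=b+6\sum_{l=1}^{M+1}N_l|p_l|^2-6N_{M+1}\,s\sum_{j\ge2}(j-1)\,e_j(\mu)\Big|_{z=p}+o(N_{M+1}).\tag{5.5}$$
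This is exact in the residues and in the sizes of the first $M$ blocks.

The first two terms are the direct extension of (2.3). The third is strictly negative whenever $M\ge2$ and $p$ is off the line. For three widely separated blocks, $\mu_l\simeq N_l/r_l^2$, and it becomes
$$-6N_1N_2N_3\,\frac{|p_{13}\wedge p_{23}|^2}{|p_{12}|^2|p_{13}|^2|p_{23}|^2},\qquad p_{ln}=p_l-p_n .\tag{5.6}$$
By (2.1) this is of order $g_{YM}^2$, whereas the $\frac12$-BPS expression stops at order $g_{YM}^0$.

## A The two identities

We work in a unitary frame and use the Bianchi identity $\nabla_{\bar j}R_{j\bar i}=S_{\bar i}$.

Regard $f$ as a section of a line bundle with metric $k$, and absorb $k$ into the norms. The curvature of the bundle is $\frac12R_{i\bar j}$. With $f_i=\nabla_if$,
$$\nabla_{\bar j}f_i=-\tfrac12R_{i\bar j}f,\qquad \nabla_j\nabla_{\bar j}f_i=-\tfrac12(S_if+R_{i\bar j}f_j),\qquad [\nabla_{\bar j},\nabla_j]f_i=R_{i\bar j}f_j-\tfrac12Sf_i .$$
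The terms containing $R_{i\bar j}f_j$ cancel in the Bochner formula, leaving
$$\Delta|\nabla f|^2=|\nabla\nabla f|^2+\tfrac14|{\rm Ric}|^2|f|^2-{\rm Re}(S_if\overline{f_i})-\tfrac12S|\nabla f|^2 .$$
We also have
$$\Delta(S|f|^2)=(\Delta S-\tfrac12S^2)|f|^2+2{\rm Re}(S_if\overline{f_i})+S|\nabla f|^2 .$$
Twice the first equation plus the second is (3.5).

For (3.6), put $u=\Delta\varphi$. Then
$$\delta S=-\Delta u-R_{i\bar j}\varphi_{j\bar i},\qquad V_j=u_j+R_{j\bar n}\varphi_n,\qquad \nabla_{\bar j}V_j=-\delta S+S_{\bar j}\varphi_j .$$
Writing $T=R_{i\bar j}u_{j\bar i}+R_{i\bar j}R_{j\bar n}\varphi_{n\bar i}$, direct variation gives
$$\delta\mathcal E=\Delta\delta S-S\,\delta S-S_{i\bar j}\varphi_{j\bar i}-T .$$
The operator defined by the bilinear expression in (3.6) is the sum of three terms:
$$\begin{aligned}-\Delta\nabla_{\bar j}V_j&=\Delta\delta S-(\Delta S)_{\bar j}\varphi_j-S_{i\bar j}\varphi_{j\bar i}-S_{\bar i\bar j}A_{ij}-S_{\bar j}V_j,\\ -\nabla_{\bar i}(R_{i\bar j}V_j)&=-S_{\bar j}V_j-T-\tfrac12(|{\rm Ric}|^2)_{\bar j}\varphi_j,\\ \nabla_{\bar j}\nabla_{\bar i}(SA_{ij})&=S_{\bar i\bar j}A_{ij}+2S_{\bar j}V_j-S\,\delta S+SS_{\bar j}\varphi_j .\end{aligned}$$
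They add up to $\delta\mathcal E-\mathcal E_{\bar j}\varphi_j$.

## B Asymptotics and local regularity

**Asymptotics.** Suppose that $K=r^2+\Psi$ solves (3.2) outside a ball, with $|\nabla^j\Psi|\le C_jr^{\gamma-j}$ and $\gamma<2$. The nonlinear terms give $\Delta_0^3\Psi=O(r^{2\gamma-8})$. By the weighted theory of [20], $\Psi$ is a triharmonic function plus $O(r^{2\gamma-2})$, where integer exponents are to be increased slightly.

The triharmonic modes with angular momentum $j$ have degrees $j,\ j+2,\ j+4,\ -j,\ -j-2,\ -j-4$. The double root at $j=0$ also gives $\log r$. Finitely many iterations yield
$$\Psi=\text{affine}+a\log r^2+H_1/r^2+O(r^{-3/2}),$$
with $H_1$ linear and with bounds depending only on $\gamma$ and the $C_j$.

If $a>0$, the $H_1$ term can be absorbed by translating the one-centre solution. The difference from that exact solution obeys $\Delta_0^3(\,\cdot\,)=O(r^{-19/2})$, which gives (3.9).

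**Local regularity.** Under the hypotheses of Section 4.2, $\log\det g$ is Lipschitz. For the complex Monge–Ampère equation with bounded complex Hessian and positive Hölder right-hand side, the interior estimate of [23] bounds $g$ in $C^\alpha$. The equation $\Delta\log\det g=-S$ then bounds $\log\det g$ in $W^{2,p}$ for every finite $p$. Thus ${\rm Ric}\in L^p$, and (3.2) bounds $S$ in $W^{2,p}$. Schauder estimates applied to these three equations in turn bound all higher derivatives.

## C Adding a small block

Let $K$ be a solution, let $\xi$ be Kähler normal coordinates at a new point $p$, and let $\chi$ be a fixed cutoff equal to one near $p$. On the blow-up at $p$, take the approximate solution
$$\tilde K=K+\varepsilon\chi\log|\xi|^2 .$$
Let $\rho=(|\xi|^2+\varepsilon)^{1/2}$ near $p$ and $\rho=r$ at infinity. Both $K=|\xi|^2+O(|\xi|^4)$ and $|\xi|^2+\varepsilon\log|\xi|^2$ solve (3.2). Only cross terms and cutoff terms remain, so $\mathcal E(\tilde K)$ is compactly supported and $O(\varepsilon\rho^{-4})$.

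Measure a correction $\varphi$ by the norm of $d\varphi$ in $C^{5,\alpha}_{\delta-1}$, with weight $\rho$. The linearisation at $\tilde K$, as a map into $C^{0,\alpha}_{\delta-6}$, is bounded below uniformly in $\varepsilon$. Otherwise Schauder estimates and rescaling would produce a non-constant zero mode with $|d\varphi|\le\rho^{\delta-1}$ on one of three spaces.

- On the one-centre solution, this is excluded by Section 4.1.
- On flat $\mathbb C^3\setminus\{0\}$, it is excluded because $\delta$ is not an integer.
- On $X\setminus\{p\}$, the singularity is removable because $\delta>0$, and Section 4.1 applies again.

The index is zero, as in Section 4.1, so the inverse is uniformly bounded. The nonlinear terms have Lipschitz constant $O(\varepsilon^{\delta/2})$ on a ball of radius $O(\varepsilon)$. The contraction principle gives an exact solution $K_\varepsilon$ with $\|\varphi\|=O(\varepsilon)$.

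Near $p$ it has $S_\varepsilon=S+2\varepsilon\rho^{-4}+O(\varepsilon\rho^{\delta-4})>0$. Elsewhere $S_\varepsilon>0$ as in Section 4.1. By uniqueness, $K_\varepsilon$ is the solution of Section 4.

Along subsequences, $(K_\varepsilon-K)/\varepsilon$ converges to a zero mode $\Gamma=\log|\xi|^2+O(1)$. At infinity these quotients solve linear equations with uniformly controlled coefficients, so their expansion coefficients converge too. Section 5.3 gives the same value of $\partial m/\partial\varepsilon$ for every subsequence, which justifies (5.5).
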